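\documentclass{amsart}
\usepackage{amssymb,enumitem,mathtools,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\roman*)},leftmargin=2pc}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hou}{\mathsf{H}}
\newcommand{\embeds}{\sqsubseteq}
\newcommand{\coarse}{\sqsubseteq_{\mathrm{co}}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}
\newcommand{\set}[2]{\{#1\mid #2\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

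\title[Embeddability between finitely presented groups]{Universality of embeddability and coarse embeddability between finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F10, 20F65, 03D55; Secondary: 03E15}
\keywords{Computable reducibility; finitely presented groups; group embeddability; coarse embeddings}

\begin{abstract}
We determine the complexity of two notions of embeddability between finitely presented groups. We prove that embeddability as a subgroup is a complete $\Sigma^0_3$ quasi-order under computable reducibility, which establishes a strong form of a conjecture from~\cite{Chi14}. We then prove that coarse embeddability is a complete $\Sigma^1_1$ quasi-order. In particular, it is not arithmetical, nor even hyperarithmetical.
\end{abstract}

\maketitle

\section{Introduction}

Louveau and Rosendal discovered in~\cite{LR05} that many embeddability relations are as complicated as their definition allows, in the sense that every analytic quasi-order Borel reduces to them. Williams~\cite{Wil14} proved this for embeddability between countable groups. Calderoni and Motto Ros~\cite{CMR18} strengthened his theorem to \emph{invariant universality}: every analytic quasi-order is Borel bi-reducible with embeddability on some isomorphism-invariant Borel class of countable groups. They obtained analogous results for Polish groups and for metric groups.

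These theorems rely on storing an infinite graph in the relators of a group. Here we ask what remains of them for \emph{finitely presented} groups. Since there are only countably many of these, Borel maps have to be replaced by computable ones.

\begin{definition}[see \cite{IMNN14}]
Let $R$ and $S$ be binary relations on $\NN$. We say that $R$ is \emph{computably reducible} to $S$ if there is a computable $f\colon\NN\to\NN$ such that for all $n,m\in\NN$
\[
n\mathrel{R}m\iff f(n)\mathrel{S}f(m).
\]
A $\Sigma^i_k$ quasi-order is \emph{complete} if all $\Sigma^i_k$ quasi-orders are computably reducible to it, and similarly for equivalence relations.
\end{definition}

A complete quasi-order is in particular many-one complete as a set of pairs, and its symmetrization is a complete equivalence relation. For finitely presented groups, completeness also yields the effective form of invariant universality. Indeed, if $n\mapsto G_n$ reduces $R$ to an embeddability relation, then the finite presentations of the groups $G_n$ form a computably enumerable (c.e.) isomorphism-invariant class, and a search for an isomorphism with some $G_n$ reduces embeddability on this class back to $R$.

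Isomorphism between finitely presented groups is a complete $\Sigma^0_1$ equivalence relation by the work of Miller~\cite{Mil71}. Embeddability is harder. Chiodo~\cite{Chi14} showed that it is $\Sigma^0_3$, and that as a set of pairs it is both $\Sigma^0_2$-hard and $\Pi^0_2$-hard; the latter bound is related to Lempp's theorem on torsion-freeness~\cite{Lem97}. Chiodo conjectured that this set is $\Sigma^0_3$-complete.

The geometric counterpart of a subgroup inclusion is a \emph{coarse embedding}, that is, a map $f$ between metric spaces such that
\begin{equation}\label{eq:coarse}
\rho_-(d(x,y))\le d(f(x),f(y))\le\rho_+(d(x,y))
\end{equation}
for some nondecreasing unbounded functions $\rho_\pm$. Coarse embeddability between finitely presented groups, with their word metrics, is $\Sigma^1_1$ by definition. One might expect it to be arithmetical, as quasi-isometry is, because coarse embeddings between such groups are Lipschitz, and the based maps with a given Lipschitz constant form a compact space. It turns out that the quantifier on $\rho_-$ cannot be eliminated.

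In this paper we show that both relations attain their obvious upper bounds. After recalling some background in Section~\ref{sec:prelim}, we prove in Section~\ref{sec:emb} that \emph{embeddability between finitely presented groups is a complete $\Sigma^0_3$ quasi-order} (Theorem~\ref{thm:emb}), which settles Chiodo's conjecture. The main tool is a version of Higman's embedding theorem that respects a computable family of homomorphisms, without knowing which of them are injective. In Section~\ref{sec:coarse} we prove our main result: \emph{coarse embeddability between finitely presented groups is a complete $\Sigma^1_1$ quasi-order} (Theorem~\ref{thm:coarse}). For this we use a group containing expanders to make coarse embeddings preserve a combinatorial structure (Subsection~\ref{sec:patterns}). We then code branches through trees by coarsely embedded paths in the plane (Subsection~\ref{sec:folds}), enforce such paths by tilings (Subsection~\ref{sec:tracks}), and build groups with room for any finite composition of them (Subsection~\ref{sec:reduction}). As a consequence, some finitely presented group coarsely embeds into another one, although $\rho_-$ cannot be chosen computable or even hyperarithmetical (Corollary~\ref{cor:compression}).

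\section{Preliminaries}\label{sec:prelim}

We identify finite presentations with natural numbers, and write $G\embeds H$ (respectively, $G\coarse H$) if $G$ embeds (respectively, coarsely embeds) into $H$. A \emph{recursive presentation} has countably many generators and a c.e.\ set of relators. We need the following form of Higman's theorem~\cite{Hig61}.

\begin{theorem}[{\cite[Theorem 2.2 and Proposition 3.8]{Chi14}}]\label{thm:higman}
Every torsion-free recursively presented group embeds into a torsion-free finitely presented group, by a map which is computable on the generators. Moreover, from a recursive presentation of a group one can compute a recursive presentation of its largest torsion-free quotient.
\end{theorem}

Call a family \emph{bounded} if it takes finitely many values. A map $f$ between finitely generated groups is a coarse embedding if and only if, for every family of pairs $(x,y)$, the family $x^{-1}y$ is bounded exactly when $f(x)^{-1}f(y)$ is. We will use the following fact on subgroups $H_1,\dots,H_k$ of a finitely generated group:
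\begin{equation}\label{eq:intersection}
\parbox{.85\textwidth}{a set contained in a bounded neighborhood of each $H_i$ is contained in a bounded neighborhood of $\bigcap_iH_i$.}
\end{equation}
It holds because every nonempty set $\bigcap_iH_ig_i$ is a right coset of $\bigcap_i H_i$.

The class of \emph{exact} countable groups (those with property~A) contains the amenable groups and is closed under subgroups, extensions, amalgamated products and increasing unions. Hence it contains all countable right-angled Artin groups. Among finitely generated groups, it is closed downwards under $\coarse$. See~\cite[Chapter 5]{BO08} and~\cite{NY12}.

\begin{theorem}[\cite{Sap14}]\label{thm:sapir}
There is a closed aspherical manifold whose fundamental group $M$ is not exact.
\end{theorem}

The next statement is a standard consequence of coarse Alexander duality.

\begin{theorem}[see \cite{KK05}]\label{thm:packing}
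If $P$ is the fundamental group of a closed aspherical manifold, then the image of every coarse embedding $P\to P$ is at finite Hausdorff distance from $P$.
\end{theorem}

Given a simple graph with a nontrivial group at each vertex, the \emph{graph product} $N$ is the free product of these groups modulo the relations making adjacent groups commute. For a set of vertices $S$, let $N_S$ be the subgroup generated by the corresponding groups. It is the graph product over the induced subgraph, and a retract of $N$. Let $S^\perp$ be the set of vertices adjacent to all elements of $S$.

\begin{theorem}[{\cite[Section 3]{AM15}}]\label{thm:AM}
For all $S,T$ and $g\in N$, the group $N_S\cap gN_Tg^{-1}$ is conjugate within $N_S$ to $N_{S'}$ for some $S'\subseteq S\cap T$. The normalizer of $N_S$ is $N_{S\cup S^\perp}$.
\end{theorem}

A subshift of $A^\ZZ$, with $A$ finite, is \emph{effective} if it is defined by a c.e.\ set of forbidden words.

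\begin{theorem}[\cite{DRS12,AS13}]\label{thm:DRS}
For every effective subshift $\mathcal Y\subseteq A^\ZZ$ there are a finite set $\Theta$ of Wang tiles and a map $\Theta\to A$ under which the images of the tilings $\ZZ^2\to\Theta$ are exactly the configurations $(i,j)\mapsto y(i)$ with $y\in\mathcal Y$.
\end{theorem}

Finally, the \emph{Houghton group} $\Hou_k$ consists of the permutations of a disjoint union $\Omega$ of $k$ copies of $\NN$ which are eventually translations on each copy. It is amenable. It is finitely generated and transitive if $k\ge2$, and finitely presented if $k\geq3$~\cite{Bro87}. We write $K^{(\Omega)}$ for the group of finitely supported functions $\Omega\to K$. If $K$ is finitely presented and $k\ge 3$, then $K^{(\Omega)}\rtimes\Hou_k$ is finitely presented~\cite{Cor06}.

\section{Embeddability between finitely presented groups}\label{sec:emb}

Given groups $K$ and $C$, a subgroup $L\le K$ and a homomorphism $\varphi\colon L\to C$, consider the HNN extension
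\[
E(K,L,\varphi,C)=\langle K\times C,\,t\mid t\,l\,t^{-1}=l\,\varphi(l)\text{ for all }l\in L\rangle.
\]
This is the construction behind Higman's rope trick~\cite{Hig61}. Call a group \emph{triangular} if it is generated by two elements $a,b$ such that $a$, $b$ and $ab$ have finite order. Such a group has a fixed point whenever it acts on a tree~\cite[I.6.5]{Ser80}.

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item If $K$ is torsion-free, every triangular subgroup of $E(K,L,\varphi,C)$ is conjugate into $C$.
\item Let $\kappa\colon K\to K'$ be an embedding with $\kappa^{-1}(L')=L$, and let $\psi\colon C\to C'$ be a homomorphism with $\varphi'\kappa=\psi\varphi$ on $L$. Then $\kappa\times\psi$ and $t\mapsto t$ define a homomorphism $E(K,L,\varphi,C)\to E(K',L',\varphi',C')$, which is injective if $\psi$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
A triangular subgroup is conjugate into $K\times C$, and then has trivial projection on $K$. In (ii) the relations are clearly preserved. If $\psi$ is injective, the preimages under $\kappa\times\psi$ of $L'$ and of the graph of $\varphi'$ are $L$ and the graph of $\varphi$. Thus reduced words go to reduced words, and Britton's lemma applies.
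\end{proof}

\begin{lemma}\label{lem:pair}
There are torsion-free finitely presented groups $V\le U$ such that for every torsion-free finitely presented $K$ and every finitely generated $L\le K$ there is an embedding $\lambda\colon K\to U$ with $\lambda^{-1}(V)=L$. In particular, every such $K$ embeds into $V$.
\end{lemma}

\begin{proof}
List all pairs consisting of a finite presentation and a finite set of words. Let $K_i$ be the largest torsion-free quotient of the $i$-th group, and $L_i\le K_i$ the subgroup generated by the given words. Let $L_\infty$ be the subgroup generated by all the $L_i$ in the free product $K_\infty$ of the $K_i$, so that $L_\infty\cap K_i=L_i$. Both $K_\infty$ and $L_\infty$ are torsion-free and recursively presented. Apply Theorem~\ref{thm:higman} to $L_\infty$ to get $V$, and then to $K_\infty*_{L_\infty}V$ to get $U$.
\end{proof}

An \emph{arrow from $n$ to $m$} is a triple $\varepsilon=(n,m,e)\in\NN^3$. We identify arrows with natural numbers in a computable way.

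\begin{proposition}\label{prop:higman}
Let $F$ be a finitely generated free group, and let $\Gamma_n=F/N_n$ with $N_n$ uniformly c.e. Suppose that for each arrow $\varepsilon$ from $n$ to $m$ we are given, computably in $\varepsilon$, an endomorphism $\psi_\varepsilon$ of $F$ with $\psi_\varepsilon(N_n)\subseteq N_m$. Then there is a computable sequence of finitely presented groups $G_n\geq\Gamma_n$ such that:
\begin{enumerate}
\item every triangular subgroup of $G_n$ is conjugate into $\Gamma_n$;
\item if the map $\Gamma_n\to\Gamma_m$ induced by $\psi_\varepsilon$ is injective, then $G_n\embeds G_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The doubles $D_n=F*_{N_n}F$ are torsion-free and uniformly recursively presented. Let $\varphi_n\colon D_n\to\Gamma_n$ be the quotient map on the first copy of $F$, and trivial on the second. Each $\psi_\varepsilon$ induces a map $D_n\to D_m$ with $\varphi_m\psi_\varepsilon=\psi_\varepsilon\varphi_n$.

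Embed the free product of the $D_n$ into a torsion-free finitely presented group $K_0$, and embed $K_0\times V$ into $V$. This gives uniformly computable embeddings $j_n\colon D_n\times V\to V$, hence also embeddings
\[
\theta_\varepsilon\colon D_n\times V\to D_m\times V,\qquad(d,v)\mapsto(\psi_\varepsilon(d),j_n(d,v)).
\]
Take the free product of the groups $D_n\times V$, and add for each $\varepsilon$ a stable letter $s_\varepsilon$ realizing $\theta_\varepsilon$ by conjugation. Embed the resulting group into a torsion-free finitely presented group $K$ by Theorem~\ref{thm:higman}. Let $L_n=(D_n\times V)\times V\le K\times U$, extend $\varphi_n$ to $L_n$ through the projection on $D_n$, and set
\[
G_n=E(K\times U,L_n,\varphi_n,\Gamma_n).
\]

To present $G_n$ it suffices to take the relators of $K\times U$, the commutators between the generators of $K\times U$ and those of $\Gamma_n$, and the HNN relations for finitely many generators of $L_n$. Indeed, let $w\in N_n$, and let $w_1,w_2,\bar w$ be its copies in the two halves of $D_n$ and in the generators of $\Gamma_n$. The listed relations give $w_1=w_2$, $tw_1t^{-1}=w_1\bar w$ and $tw_2t^{-1}=w_2$, whence $\bar w=1$. This finite presentation is computable from $n$.

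Part (i) follows from Lemma~\ref{lem:E}(i). For (ii), pick an embedding $\lambda\colon K\times U\to U$ with $\lambda^{-1}(V)=L_n$, and set $\kappa(k,u)=(s_\varepsilon ks_\varepsilon^{-1},\lambda(k,u))$. Then $\kappa$ is injective, $\kappa^{-1}(L_m)=L_n$, and $\varphi_m\kappa=\psi_\varepsilon\varphi_n$ on $L_n$. So Lemma~\ref{lem:E}(ii) applies.
\end{proof}

As in~\cite{Wil14}, we store information in the torsion of small cancellation groups. Let $(p_i)_{i\in\NN}$ list the primes larger than $13$, let $w_i=\prod_{l=1}^{100}(ab^{-1})^{100i+l}ab^{-2}$, and for $X\subseteq\NN$ consider the triangular group
\[
\Lambda(X)=\langle a,b\mid a^{13},\ b^{13},\ (ab)^{13},\ w_i^{p_i}\ (i\notin X),\ w_i\ (i\in X)\rangle.
\]
The pieces of the first three relators have length at most $2$. A piece of $w_i$ or $w_i^{p_i}$ contains $b^{-2}$ at most once, so it has length at most $400(i+1)+8<|w_i|/6$. Thus the symmetrized presentation satisfies $C'(\frac16)$. By Greendlinger's lemma and the torsion theorem~\cite[Theorems V.4.4 and V.10.1]{LS01}, the orders of the nontrivial torsion elements are exactly $13$ and the $p_i$ with $i\notin X$. Therefore
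\begin{equation}\label{eq:Lambda}
\Lambda(X)\embeds\Lambda(Y)\implies Y\subseteq X.
\end{equation}
Since we may add all the $w_i^{p_i}$ as relators, an enumeration of $X$ yields a recursive presentation of $\Lambda(X)$.

\begin{theorem}\label{thm:emb}
Embeddability between finitely presented groups is a complete $\Sigma^0_3$ quasi-order. In particular, it is $\Sigma^0_3$-complete as a set of pairs, and bi-embeddability is a complete $\Sigma^0_3$ equivalence relation.
\end{theorem}

\begin{proof}
The relation is $\Sigma^0_3$ because injectivity of a given homomorphism is $\Pi^0_2$. Let $R$ be a $\Sigma^0_3$ quasi-order. There are uniformly c.e.\ sets $W_\varepsilon$ such that $n\mathrel Rm$ if and only if some arrow $\varepsilon$ from $n$ to $m$ is \emph{good}, meaning that $W_\varepsilon=\NN$. A \emph{path} is a finite sequence of consecutive arrows; we write $\emptyset_k$ for the empty path at $k$. Identify $\NN$ with $\NN\sqcup\NN^2$, and for a path $\sigma$ starting at $k$ set
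\[
X_\sigma=(\NN\setminus\{k\})\sqcup\set{(\varepsilon,j)}{j\in W_\varepsilon\text{ or }\varepsilon\text{ occurs in }\sigma}.
\]
Then $X_\sigma\subseteq X_{\sigma\varepsilon}$, with equality if $\varepsilon$ is good.

Let $\iota_\varepsilon(i)=2^{\varepsilon+1}i+2^\varepsilon$ for $i\in\ZZ$, and code the path $\varepsilon_1\cdots\varepsilon_l$ by $\iota_{\varepsilon_l}\cdots\iota_{\varepsilon_1}(0)$. Let $C_{n,i}=\Lambda(X_\sigma)$ if $i$ codes a path $\sigma$ ending at $n$, and $C_{n,i}=1$ otherwise. Let $C_n$ be the free product of the $C_{n,i}$ for $i\in\ZZ$. If $\varepsilon$ goes from $n$ to $m$, the quotient maps $C_{n,i}\to C_{m,\iota_\varepsilon(i)}$ define a homomorphism $C_n\to C_m$, which is injective if $\varepsilon$ is good.

Let $A$ be the normal closure of $x,y$ in the free group $F(x,y,z)$. Let $\varphi_n\colon A\to C_n$ send the free generators $z^ixz^{-i},z^iyz^{-i}$ of $A$ to the generators $a,b$ of $C_{n,i}$. The group $\Gamma_n=E(F(x,y,z),A,\varphi_n,C_n)$ is generated by $x,y,z,t$ and is uniformly recursively presented. Apply Lemma~\ref{lem:E}(ii) to the embedding $\kappa$ which sends $z$ to $z^{2^{\varepsilon+1}}$ and conjugates $x,y$ by $z^{2^\varepsilon}$. We get a computable family of homomorphisms $\Gamma_n\to\Gamma_m$, injective for good $\varepsilon$. Let $G_n$ be given by Proposition~\ref{prop:higman}. Then $n\mathrel Rm$ implies $G_n\embeds G_m$.

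Conversely, if $G_n\embeds G_m$ then $G_m$ contains a copy of the triangular group $\Lambda(X_{\emptyset_n})$. This copy can be conjugated into $\Gamma_m$, then into $C_m$, and then into a free factor $\Lambda(X_\sigma)$ with $\sigma$ ending at $m$. By~\eqref{eq:Lambda} we have $X_\sigma\subseteq X_{\emptyset_n}$. So $\sigma$ starts at $n$ and all its arrows are good, whence $n\mathrel Rm$.
\end{proof}

\section{Coarse embeddability}\label{sec:coarse}

This section, which is independent of the previous one, is devoted to the following result.

\begin{theorem}\label{thm:coarse}
Coarse embeddability between finitely presented groups is a complete $\Sigma^1_1$ quasi-order.
\end{theorem}

We fix a $\Sigma^1_1$ quasi-order $R$ on $\NN$, together with uniformly computable nonempty trees $\mathcal T_{n,m}\subseteq\NN^{<\NN}$ such that $n\mathrel Rm$ if and only if $\mathcal T_{n,m}$ has an infinite branch.

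\subsection{Patterns and their groups}\label{sec:patterns}

Regard $\ZZ^3$ as a directed graph, with an edge of \emph{direction} $i$ from $p$ to $p+\mathbf e_i$. Let $\bS$ be the directed graph on $(\ZZ/6)^3\times\ZZ/2$ with an edge of direction $i$ from each $(\rho,\mu)$ to each $(\rho+\mathbf e_i,\mu')$. The vertices of $\bS$ are called \emph{kinds}, its edges are called \emph{colors}, and $\rho$ is the \emph{residue} of the kind $(\rho,\mu)$. For $n\in\NN$ let $\mu_n$ be the characteristic function of $(n+3)\ZZ$, and define a homomorphism
\[
\sigma_n\colon\ZZ^3\to\bS,\qquad p\mapsto(p\bmod 6,\ \mu_n(p_1)).
\]
To each kind $a$ we associate two \emph{sorts}, $(a,0)$ and $(a,1)$. We give the sorts pairwise distinct powers of $2$ as \emph{ranks}, and let $r$ be the sum of all ranks plus $2$.

\begin{definition}
A \emph{pattern} $\cP=(Q,V,C)$ consists of the following.
\begin{enumerate}
\item An exact finitely presented group $Q$.
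\item A simple graph $V$ on which $Q$ acts with finitely many orbits of vertices and edges, and with finitely generated vertex stabilizers. Each vertex has a $Q$-invariant sort. Adjacent vertices have distinct sorts, whose kinds are equal or adjacent in $\bS$.
\item A set $C$ of \emph{cells}, on which $Q$ acts freely with finitely many orbits. To each cell $c$ are equivariantly assigned a color $(a,b)$ and a clique $|c|\subseteq V$ of four vertices, of sorts $(a,0),(a,1),(b,0),(b,1)$. The two vertices of kind $a$ form the \emph{$a$-end} of $c$, and likewise for $b$.
\end{enumerate}
\end{definition}

Let $\Delta$ be the graph on $V\sqcup C$ obtained from $V$ by joining each cell $c$ to the elements of $|c|$. Attach to $v\in V$ the free abelian group whose rank is that of its sort. Attach to a cell $c$ the group $M\times\ZZ^{r-k}$, where $M$ is given by Theorem~\ref{thm:sapir} and $k$ is the total rank of $|c|$. Let $N$ be the resulting graph product, and set
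\[
G(\cP)=N\rtimes Q,
\]
where $Q$ permutes the vertex groups. This group is finitely presented: in the free product of $Q$ with one vertex group from each orbit, it suffices to make each of these groups commute with the generators of its stabilizer, and to impose the commutation relations for one edge from each orbit.

For each cell, $P_c=N_{|c|\cup\{c\}}$ is isomorphic to $M\times\ZZ^r$. Fix representatives for the orbits of cells, and define $q_c\in Q$ by $c=q_cc_0$ with $c_0$ a representative. Then $Y_c=P_cq_c=q_cP_{c_0}$ is a left coset of $P_{c_0}$. Objects associated with a second pattern $\cP'$ are denoted by primes.

\begin{lemma}\label{lem:forward}
Let $\varphi\colon Q\to Q'$ be a coarse embedding, and let $\psi$ be an isomorphism of $\Delta$ with an induced subgraph of $\Delta'$ preserving sorts of vertices and colors of cells. Suppose that, for every family of pairs $(q,v)\in Q\times\Delta$,
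\begin{equation}\label{eq:compatible}
q^{-1}v\text{ is bounded}\iff\varphi(q)^{-1}\psi(v)\text{ is bounded}.
\end{equation}
Then $G(\cP)\coarse G(\cP')$.
\end{lemma}

\begin{proof}
Generate $N$ and $N'$ by fixed finite generating sets of the vertex groups. The map $\psi$ induces an embedding $N\to N'$ which preserves word length and maps supports to supports. A family in $N$ is bounded if and only if its lengths are bounded and the union of its supports is finite. Hence~\eqref{eq:compatible} also holds with elements of $N$ in place of $v$. Now $(gq)^{-1}(g_1q_1)=(q^{-1}\cdot(g^{-1}g_1))\,q^{-1}q_1$ is bounded if and only if both factors are. It follows that $gq\mapsto\psi(g)\varphi(q)$ is a coarse embedding.
\end{proof}

For the converse direction we need a coarse separation argument of a familiar type (compare~\cite{BGT24}).

\begin{lemma}\label{lem:marker}
Let $f\colon G(\cP)\to G(\cP')$ be a coarse embedding. There is a constant $R_0$ such that for every $c\in C$ there are $c'\in C'$ and $g\in N'$ with $f(Y_c)$ contained in the $R_0$-neighborhood of $gY_{c'}$. Moreover, $f(P_c)$ is at finite Hausdorff distance from $gP_{c'}g^{-1}$.
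\end{lemma}

\begin{proof}
The group $G(\cP')$ is obtained from the exact group $G_0=N'_{V'}\rtimes Q'$ by amalgamating $P_{c_0}$ along $N'_{|c_0|}$, for each representative $c_0\in C'$. Consider its Bass--Serre tree, with a base vertex $o$. The edge groups are free abelian of rank at most $r-2$. They are undistorted, because they inject into the free abelian quotient obtained by killing $Q'$ and the groups of cells, and identifying vertex groups of equal sort.

View $f$ on $Y_c$ as a map on $M\times\ZZ^r$. Its control functions, and hence all the constants below, do not depend on $c$. If $x,x'$ are adjacent in $M\times\ZZ^r$ and a vertex or edge of the tree lies between $f(x)o$ and $f(x')o$, then $f(x)$ is boundedly close to the corresponding coset.

A \emph{cube} is a left translate of $\{1\}\times[1,l]^r$. An edge of the tree divides each cube into two parts, according to the position of $f(x)o$. Only $O(l^{r-2})$ points of a cube are mapped close to the coset of this edge. By the isoperimetric inequality in $[1,l]^r$, the smaller part has $O(l^{r-1})$ points. Fix $l$ so that both numbers are less than $l^r/10$. Comparing corresponding points, we see that two cubes which differ by right multiplication by a generator have their larger parts on the same side. So this side is the same for all cubes, and we orient the edge towards it.

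At most one edge points away from any vertex, and all edges outside the finite subtree spanned by the image of a cube point towards that subtree. Hence there is a vertex towards which all edges point, and it belongs to the subtree spanned by the image of each cube. Thus $f(Y_c)$ lies in a uniform neighborhood of the coset of this vertex. This is not a coset of $G_0$, because $M$ is not exact, so it has the form $gY_{c'}$. The last assertion follows from Theorem~\ref{thm:packing}.
\end{proof}

\begin{definition}
An \emph{$n$-grid} in $\cP$ assigns to each edge $e$ of $\ZZ^3$ a cell $c(e)$ of color $\sigma_n(e)$, so that the cells of the edges containing a point $p$ all have the same $\sigma_n(p)$-end. It is \emph{proper} if $e\mapsto q_{c(e)}$ is a coarse embedding into $Q$, edges being identified with their midpoints.
\end{definition}

\begin{proposition}\label{prop:grid}
If $G(\cP)\coarse G(\cP')$ and $\cP$ has a proper $n$-grid, then so does $\cP'$.
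\end{proposition}

\begin{proof}
Let $f$ be a coarse embedding, and let $c'(e)$ and $g_e$ be obtained by applying Lemma~\ref{lem:marker} to $c(e)$. Let $e_1\ne e_2$ be edges containing $p$. Then $P_{c(e_1)}\cap P_{c(e_2)}=N_S$, where $S$ is the common $\sigma_n(p)$-end. By~\eqref{eq:intersection}, applied in both groups, $N_S$ is quasi-isometric to the intersection $H$ of the two groups $g_{e_i}P_{c'(e_i)}g_{e_i}^{-1}$.

The groups $P_{c'(e_i)}$ are direct products of vertex groups, and distinct sets of vertices give nonconjugate subgroups. So Theorem~\ref{thm:AM} gives a set $S'$, contained in both cliques $|c'(e_i)|\cup\{c'(e_i)\}$, such that $H=g_{e_i}N'_{S'}g_{e_i}^{-1}$ for $i=1,2$. Since $H$ is exact, $S'$ contains no cell. Thus $H$ is free abelian of the same rank as $N_S$. By uniqueness of binary expansions, $S'$ has the same sorts as $S$. It follows that $c'$ is an $n$-grid. By Theorem~\ref{thm:AM} again,
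\begin{equation}\label{eq:drift}
g_{e_1}^{-1}g_{e_2}\in N'_{S'\cup S'^\perp}.
\end{equation}

It remains to prove properness. Give each vertex of $V'$ the residue of its kind, and each cell of color $(a,b)$ the residue of $a$. The residues occurring in $S'\cup S'^\perp$ are equal or adjacent to $p\bmod6$. For a residue $\rho$, let $G_\rho$ be generated by $Q'$ and the vertex groups of residue different from $\rho$. Let $Z_\rho\subseteq\ZZ^3$ be the connected graph formed by the planes $p_i\equiv\rho_i+3\pmod 6$, for $i=1,2,3$. By~\eqref{eq:drift}, the sets $g_eY_{c'(e)}$ with $e$ in $Z_\rho$ all lie in one coset $g_\rho G_\rho$, where $g_\rho\in N'$. Since $Z_\rho$ is coarsely dense, all the points $f(q_{c(e)})$ lie in a bounded neighborhood of $g_\rho G_\rho g_\rho^{-1}$. By~\eqref{eq:intersection} they lie in a bounded neighborhood of
\[
H_*=\bigcap_\rho g_\rho G_\rho g_\rho^{-1}.
\]
Theorem~\ref{thm:AM} gives $H_*\cap N'=1$. Hence the projection on $Q'$ is injective on $H_*$, and it is a coarse embedding on this neighborhood. As the projection of $f(q_{c(e)})$ is uniformly close to $q_{c'(e)}$, the grid $c'$ is proper.
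\end{proof}

\subsection{Folds}\label{sec:folds}

We now construct paths in $\ZZ^2$, in the manner of the Koch curve, which nearly touch themselves at infinitely many scales. The widths of the gaps record a search for a branch through $\mathcal T_{n,m}$.

A \emph{type} is a pair $(n,m)\in(\NN\cup\{\infty\})^2$. It is \emph{good} if $n,m\in\NN$ and $n\mathrel Rm$. Let $(O_k)_{k\ge1}$ computably list, each infinitely often, the sets of types of the form $\set{(n,m)}{\min(n,l)=i,\ \min(m,l)=j}$ with $i,j,l\in\NN$. Set
\[
\lambda_0=1,\qquad\nu_k=((10\lambda_{k-1})!)^k,\qquad\lambda_k=300\,\nu_k\lambda_{k-1}.
\]

A \emph{parameter} of type $(n,m)$ is a sequence $s_1\subseteq s_2\subseteq\cdots$ in $\NN^{<\NN}$ such that $s_k$ has length and entries less than $k$, belongs to $\mathcal T_{n,m}$ if $n,m<k$, and is empty otherwise. Let $j_k$ be the length of $s_k$. The sequence $(j_k)$ is bounded if the type is not good, while a good type has a parameter with $j_k\to\infty$.

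Given a type and a parameter, we define words $B_k$ in the four unit steps of $\ZZ^2$. Let $B_0$ be one step east. Let $\mathsf E$ be the word $B_{k-1}^{\nu_k}$, let $\mathsf N,\mathsf W,\mathsf S$ be its rotations heading north, west and south, and set
\[
B_k=\begin{cases}
\mathsf E^{100}\,\mathsf N\,\mathsf E\,B_{j_k}\,\mathsf S\,\mathsf W\,\mathsf S\,\mathsf E^2\,\mathsf N\,\mathsf E^{100}&\text{if }(n,m)\in O_k,\\
\mathsf E&\text{otherwise.}
\end{cases}
\]
Then $|B_k|\le\lambda_k$, and the total displacement of $B_k$ is $(\ell_k,0)$ with $\ell_k$ strictly increasing.

A \emph{$k$-segment} is a rotation of $B_k^{\nu_{k+1}}$, or of $B_k^{\nu_{k+1}}B_j$ for some $j\le k$. By induction, each $B_l$ with $l>k$ is a concatenation of $k$-segments, the last of which is $B_k^{\nu_{k+1}}$.

\begin{definition}
A \emph{fold} of type $(n,m)$ is a path $\beta=(\beta_1,\beta_2)\colon\ZZ\to\ZZ^2$ such that, for some parameter of that type and every $k$, the sequence of steps of $\beta$ is a concatenation of $k$-segments.
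\end{definition}

A fold traverses a rotation of $B_k$ within every interval of length $3\lambda_k$. Since each type belongs to infinitely many $O_k$, it follows that $\beta_1$ is not injective, and is unbounded on every infinite interval.

\begin{lemma}\label{lem:goodfold}
For every good type there is a fold of that type which is an injective coarse embedding, with $\beta(0)=(0,0)$ and $\beta(1)=(1,0)$.
\end{lemma}

\begin{proof}
Choose a parameter with $j_k\to\infty$. As $B_k$ is a prefix and a suffix of $B_{k+1}$, there is a path $\beta$ with $\beta(0)=(0,0)$ which reads $B_k$ just before and just after time $0$, for all $k$. Each finite subword of its sequence of steps occurs in all large $B_k$, so it is a fold.

The \emph{diamond} of a path is the rhombus having its chord as a diagonal, with sides of slope $\pm1/10$ relative to the chord. The \emph{pieces} of $B_k$ are the rotations of $B_{k-1}$, and the word $B_{j_k}$, which appear in its definition. We record three facts.
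\begin{enumerate}
\item The path $B_k$ lies in its diamond. By induction it suffices to consider the diamonds of the pieces. For the pieces in the two words $\mathsf E^{100}$ this is clear. Taking the chord of $\mathsf E$ as unit, the remaining diamonds lie in $[99,104]\times[-2,2]$, which is inside the diamond of $B_k$.
\item A point of $B_k$ at distance less than $\ell_i$ from an endpoint is fewer than $\lambda_i$ steps away from it. Indeed, by (i) and induction, if $i\le k$ then the abscissa is at least $\ell_i$ from the end of the prefix $B_i$ onwards, and similarly at the other endpoint.
\item Nonconsecutive pieces of $B_k$ are at distance at least $\ell_{j_k}/2$. This follows from (i) when their chords are at distance at least $\ell_{k-1}$. The only other cases are the two neighbors of $B_{j_k}$, and the pieces adjacent to the two ends of the subword $\mathsf N\mathsf EB_{j_k}\mathsf S\mathsf W$. There the values of the function $x-y$ on the two diamonds differ by at least $\ell_{j_k}$.
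\end{enumerate}

Let $t<t'$, and let $d$ be the distance between $\beta(t)$ and $\beta(t')$. By repeatedly passing to pieces, find a rotation of some $B_k$ which contains both times, while none of its pieces does. If $k=0$, then $d=t'-t=1$. If the two times lie in nonconsecutive pieces, then $\ell_{j_k}\le2d$. So $d>0$, and $k$ and $t'-t$ are bounded in terms of $d$. If they lie in consecutive pieces, the two diamonds are separated by an angle of more than $60^\circ$ at their common endpoint, so both points are within $2d$ of it. By (ii), again $d>0$ and $t'-t$ is bounded in terms of $d$.
\end{proof}

We compose folds by feeding the abscissa of each one to the next, and remembering all ordinates.

\begin{proposition}\label{prop:composition}
Let $\beta^1,\dots,\beta^l$ be folds. Set $X_0(t)=t$ and $(X_i,h_i)=\beta^i\circ X_{i-1}$. If $(h_1,\dots,h_l,X_l)\colon\ZZ\to\ZZ^{l+1}$ is a coarse embedding, then all the $\beta^i$ have good type.
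\end{proposition}

\begin{proof}
Suppose that $\beta^{s+1}$ is the first fold whose type is not good, and let $j$ bound its sequence $(j_k)$. Its type differs from the previous ones. So there are arbitrarily large $k>s$ such that $O_k$ contains the type of $\beta^{s+1}$ and none of those of $\beta^1,\dots,\beta^s$. Fix such a $k$, and write $\lambda=\lambda_{k-1}$. For the first $s$ folds, $B_k$ is a power of a word of length at most $\lambda$.

Call an interval $I\subseteq\ZZ$ \emph{$i$-periodic} if there is $\theta\colon I\to\ZZ$ with $X_i(\theta(x))=x$ such that $(h_1,\dots,h_i)(\theta(x))$ depends only on $x$ modulo $(\lambda!)^i$.

\begin{claim}
Let $i\le s$ and $w\ge10\lambda_k$, with $w(3\lambda)^i\le\nu_{k+1}$. Every interval $J\subseteq X_i(\ZZ)$ of length $w(3\lambda)^i$ contains an $i$-periodic interval of length $w$.
\end{claim}

\begin{proof}[Proof of the claim]
The case $i=0$ is trivial. Let $i>0$ and $\beta=\beta^i$. Take a minimal interval $I\subseteq X_{i-1}(\ZZ)$ with $\beta_1(I)\supseteq J$. Then $\beta_1$ maps $I$ onto $J$, and endpoints to endpoints. A horizontal $k$-segment is too wide to be traversed within $I$. A vertical one has horizontal displacement $0$, and its subwords have horizontal displacement at most $2\lambda_k$. Hence one of the at most two segments only partly traversed within $I$ is horizontal, and accounts for a displacement of at least $|J|/2$. Discarding its final $B_{j'}$, if any, we get an interval $I'\subseteq I$ of length at least $|J|/3$ on which
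\[
\beta(u+p)=\beta(u)+(q,0),\qquad\text{where }1\le|q|\le p\le\lambda.
\]
By the inductive hypothesis applied to $\lambda w$, the interval $I'$ contains an $(i-1)$-periodic interval $[u_0,u_0+\lambda w]$, with witness $\theta$.

Assume $q>0$, the other case being symmetric. For $0\le y<q$ let $u_y\in[u_0,u_0+p)$ be least with $\beta_1(u_y)=\beta_1(u_0)+y$. For $x=\beta_1(u_0)+y+zq$ with $0\le y+zq\le w$, set $u(x)=u_y+zp\in[u_0,u_0+\lambda w]$. Then $\beta_1(u(x))=x$. If $x\equiv x'$ modulo $(\lambda!)^i$, then $\beta_2(u(x))=\beta_2(u(x'))$, and $u(x)\equiv u(x')$ modulo $(\lambda!)^{i-1}$. So $\theta\circ u$ is the required witness.
\end{proof}

The set $X_s(\ZZ)$ is an infinite interval, and $10\lambda_k(3\lambda)^s\le\nu_{k+1}$. So there is an $s$-periodic interval of length $10\lambda_k$, with witness $\theta$. Within it, $\beta^{s+1}$ traverses a rotation of $\mathsf N\mathsf EB_{j_k}\mathsf S\mathsf W$, starting at some time $x$. Set $x'=x+4\nu_k|B_{k-1}|$, which is $|B_{j_k}|$ steps before the end of this word. Then $\beta^{s+1}(x)$ and $\beta^{s+1}(x')$ are within distance $2\lambda_j$, and $(\lambda!)^s$ divides $x'-x$.

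At the times $\theta(x)$ and $\theta(x')$, therefore, $h_1,\dots,h_s$ agree and all the other coordinates differ by at most $2\lambda_j$. But these times are at least $\nu_k$ apart, since $X_s$ is $1$-Lipschitz. As $k$ is arbitrarily large, the map is not a coarse embedding.
\end{proof}

\subsection{Enforcing a fold by local rules}\label{sec:tracks}

Let $D=\ZZ/3\times\ZZ/2$. A \emph{ruler} of type $n\in\NN\cup\{\infty\}$ is a map $\ZZ\to D$ of the form $x\mapsto(x+x_0\bmod 3,\mu(x))$, where $\mu$ is a translate of $\mu_n$ if $n\in\NN$, and takes the value $1$ at most once if $n=\infty$. Comparing densities shows that
\begin{equation}\label{eq:ruler}
\parbox{.85\textwidth}{two rulers whose difference is constant on an infinite interval have the same type.}
\end{equation}
For $n\in\NN$ let $d_n(x)=(x\bmod3,\mu_n(x))$. For a kind $a=(\rho,\mu)$ let $\bar a=(\rho_1\bmod3,\mu)\in D$, so that $\overline{\sigma_n(p)}=d_n(p_1)$.

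Let $\cX$ be the set of all sequences
\begin{equation}\label{eq:xi}
\xi(x)=\big(\beta(x+1)-\beta(x),\ d(x),\ d'(\beta_1(x))\big),
\end{equation}
where $\beta$ is a fold of some type $(n,m)$, and $d,d'$ are rulers of types $n,m$. We call the three components the \emph{step}, the \emph{input} and the \emph{output}. We may assume $\beta(0)=(0,0)$. The types, parameters and rulers range over an effectively compact space, and the conditions relating them to $\xi$ are effectively closed. Hence $\cX$ is an effective subshift. Let $S$ denote the shift.

\begin{lemma}\label{lem:tiles}
There are a finite set $\Theta$ of Wang tiles and functions $\sym,\lft,\rgt$ on $\Theta$ such that:
\begin{enumerate}
\item each tiling $\tau\colon\ZZ^2\to\Theta$ determines a point $\xi_\tau\in\cX$ with $\sym\circ\tau$ constantly equal to $\xi_\tau(0)$, and $\rgt\circ\tau=\lft\circ\tau'$ implies $\xi_{\tau'}=S\xi_\tau$;
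\item for each $\xi\in\cX$ there are tilings $(\tau_x)_{x\in\ZZ}$ with $\xi_{\tau_x}=S^x\xi$ and $\rgt\circ\tau_x=\lft\circ\tau_{x+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a Toeplitz coding, as in~\cite{Hoc09,BS19}. Let $(x_i)_{i\in\NN}$ computably enumerate $\ZZ$. Set $\hat\xi(j)=\xi(x_i)$ if $j\equiv3^i\pmod{3^{i+1}}$, and $\hat\xi(j)=\#$ for all remaining $j\in\ZZ$. Say that a sequence \emph{codes} $\xi$ if, for each $i$, some translate of it agrees with $\hat\xi$ outside $3^i\ZZ$. Such a sequence determines $\xi$: it is constantly $\xi(x_0)$ on one class modulo $3$, constantly $\#$ on another, and nonconstant on the third, to which the same reasoning applies.

Apply Theorem~\ref{thm:DRS} to the effective subshift of all sequences $j\mapsto(\xi(0),y(j),y'(j))$ such that $\xi\in\cX$, $y$ codes $\xi$, and $y'$ codes $S\xi$. Let $\sym,\lft,\rgt$ be the three components of the resulting map.
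\end{proof}

We define a directed graph $T$ with a homomorphism to $\bS$. Each vertex $v$ has a \emph{height} $h\in\ZZ$ and two labels $\inn(v),\out(v)\in D$. The vertices of kind $a$ are the \emph{blank} ones $(a,h)$, with both labels equal to $\bar a$, and the triples $(a,\theta,h)$ with $\theta\in\Theta$, whose labels are the input and the output of $\sym(\theta)$.

Let $(s_1,s_2)$ be the step of $\sym(\theta)$. We say that $(\theta',h')$ \emph{follows} $(\theta,h)$ if $\rgt(\theta)=\lft(\theta')$, $h'=h+s_2$, and the $\ZZ/3$-components of input and output increase from $\theta$ to $\theta'$ by $1$ and by $s_1$, respectively. The edges of color $(a,b)$ are all the edges $(a,h)\to(b,h)$, and the edges $(a,\theta,h)\to(b,\theta',h')$ such that:
\begin{itemize}[leftmargin=2pc]
\item in direction $1$, the pairs $(\theta,h)$ and $(\theta',h')$ are equal, or one follows the other;
\item in direction $2$ (respectively, $3$), $h=h'$ and the tile $\theta'$ fits to the east (respectively, north) of $\theta$.
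\end{itemize}
The group $\ZZ$ acts freely on $T$ by changing heights, and $T/\ZZ$ is a finite graph without multiple edges.

\begin{lemma}\label{lem:track}
Let $v\colon\ZZ^3\to T$ be a homomorphism lying over $\sigma_n$. Either all the $v(p)$ are blank and have the same height, or there are a fold $\beta$ of some type $(n',m')$, rulers $d,d'$ of types $n',m'$, and a $1$-Lipschitz map $X\colon\ZZ\to\ZZ$ such that for all $(t,y)\in\ZZ\times\ZZ^2$ the vertex $v(t,y)$ has height $\beta_2(X(t))$ and labels $d(X(t))$ and $d'(\beta_1(X(t)))$.
\end{lemma}

\begin{proof}
If the vertices are not blank, each plane $\{t\}\times\ZZ^2$ carries a tiling $\tau_t$, with constant height and labels. The change of input from one plane to the next shows that all the edges between them fall under the same one of the three cases. By Lemma~\ref{lem:tiles}(i), $\xi_{\tau_t}=S^{X(t)}\xi_{\tau_0}$ for a $1$-Lipschitz $X$, and the height changes as $\beta_2\circ X$ does.
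\end{proof}

We will use infinitely many copies of $T$ at once. To keep the number of orbits finite, we enlarge $T$ to a graph with a single orbit of edges of each color. Let $o_a$ be the blank vertex of kind $a$ and height $0$, and let $o_\gamma$ be the edge $o_a\to o_b$ for a color $\gamma=(a,b)$.

\begin{lemma}\label{lem:closure}
There are a graph $T^+$ over $\bS$ containing $T$ as an induced subgraph, and an action on $T^+$ of a group $K=F\times\langle z\rangle$, where $F$ is finitely generated free and $z$ raises heights in $T$ by $1$, such that:
\begin{enumerate}
\item $K$ is simply transitive on the edges of each color and transitive on the vertices of each kind, and the stabilizer $H_a$ of $o_a$ is finitely generated;
\item every homomorphism $\ZZ^3\to T^+$ lying over $\sigma_n$ has its image in a translate of $T$;
\item there are homomorphisms $\delta_\inn,\delta_\out\colon K\to D$ vanishing on $z$ such that, whenever $ko_\gamma$ is an edge of $T$ with initial vertex $v$ of kind $a$,
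\[
\delta_\inn(k)=\inn(v)-\bar a\qquad\text{and}\qquad\delta_\out(k)=\out(v)-\bar a;
\]
\item $\delta_\inn(H_a)=\delta_\out(H_a)=D$ for every kind $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ range over the edges of $T$ starting at height $0$. Let $F$ be free on letters $t_e$ for the nonblank $e$, and set $t_e=1$ for the blank ones. Obtain $T^+$ from $F\times T$ by identifying $(f,z^he)$ with $(ft_e,z^ho_\gamma)$, together with their endpoints, where $\gamma$ is the color of $e$.

This is a gluing of copies of $T$ along a locally finite tree $\mathcal B$. The tree has a \emph{copy node} for each $f\in F$ and a \emph{gluing node} for each pair $(f,\gamma)$, with $f$ joined to $(ft_e,\gamma)$ for every $e$ of color $\gamma$. Each gluing node represents a $\ZZ$-orbit of edges, which embeds into the adjacent copies. Thus each copy embeds into $T^+$, and the nodes containing a vertex $v$ form a subtree $\mathcal B_v$, which depends only on the $\ZZ$-orbit of $v$.

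If $v,w$ have distinct kinds, then $\mathcal B_v\cap\mathcal B_w$ contains at most one gluing node, because $T/\ZZ$ has no multiple edges. It follows that $T^+$ has no multiple edges and that each copy is induced. The transitivity assertions are now clear. The group $H_a$ acts freely and cocompactly on $\mathcal B_{o_a}$, so it is finitely generated. This proves (i).

For (ii), let $v$ be such a homomorphism, and suppose that $\mathcal B_{v(p)}$ and $\mathcal B_{v(p')}$ are disjoint. These subtrees contain all neighbors of their gluing nodes, so they are separated by a gluing node lying in neither, of some color $(a,b)$. Join $p$ to $p'$ by a path in $\ZZ^3$ whose interior points avoid the residues of $a$ and $b$. The subtrees along this path all miss that node, and consecutive ones meet, a contradiction. So the subtrees $\mathcal B_{v(p)}$ meet pairwise, and by Helly's property any finitely many of them meet. Three of them with distinct kinds share no gluing node, so they meet in a single copy node. This node then belongs to all of them.

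For (iii), use the displayed formulas to define $\delta_\inn(t_e)$ and $\delta_\out(t_e)$. For (iv), take a fold of type $(0,0)$ as in Lemma~\ref{lem:goodfold}, with both rulers equal to $d_0$, and tilings $\tau_x$ as in Lemma~\ref{lem:tiles}(ii). For a color $\gamma=(b,a)$ of direction $1$, the vertex $(a,\tau_1(0,0),0)$ receives edges $ko_\gamma$ from $(b,\tau_0(0,0),0)$ and $k'o_\gamma$ from $(b,\tau_1(0,0),0)$. Then $k^{-1}k'\in H_a$, and both homomorphisms send it to the generator $(1,1)$ of $D$.
\end{proof}

For an edge $e$ of $T$ of color $\gamma$, define $k_e\in K$ by $e=k_eo_\gamma$. If $e$ starts at height $h$, then $z^{-h}k_e$ belongs to a fixed finite set.

\subsection{The reduction}\label{sec:reduction}

Our patterns contain a sequence of copies of $T^+$, each feeding its output to the input of the next. In $\cP_n$, the output of one distinguished copy has to match the ruler $d_n$ on the first coordinate of $\ZZ^3$.

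Let $\Omega=\ZZ\times\{\inn,\out\}$, viewed as a union of four rays, and let $U=K^{(\Omega)}\rtimes\Hou_4$. This group is exact and finitely presented. For $u\in U$ we write $u(\omega)$ for the coordinates of its component in $K^{(\Omega)}$. The $i$-th \emph{track} is the ordered pair $((i,\inn),(i,\out))$. The \emph{links} are the ordered pairs $((i+1,\out),(i,\inn))$ with $i\ne0$. We identify $K^{(\ZZ)}$ with the subgroup of $K^{(\Omega)}$ of functions which are constant on each track. Define the following subgroups of $U$.
\begin{itemize}[leftmargin=2pc]
\item For a kind $a$, let $L_a=H_a^{(\ZZ)}\rtimes\Pi$, where $\Pi\cong\Hou_2$ consists of the elements of $\Hou_4$ permuting the tracks.
\item Let $L^*$ consist of those $u$ whose permutation fixes $(1,\out)$ and $(0,\inn)$ and permutes the links, and which satisfy $\delta_\out(u(i+1,\out))=\delta_\inn(u(i,\inn))$ for all $i\neq0$.
\item Let $L$ be the kernel of the homomorphism $\chi\colon L^*\to D$, $u\mapsto\delta_\out(u(1,\out))$.
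\end{itemize}
All of them are finitely generated: $L^*$ is the product of $K^2$ with the permutational wreath product of a finite index subgroup of $K^2$ by $\Hou_2$, and $L$ has finite index in it. For $d\in D$ choose $g_d\in L^*$ with $\chi(g_d)=d$.

We define $\cP_n$ as follows. Its group is $Q_n=U\times(3(n+3)\ZZ\times\ZZ^2)$, whose second factor acts on $\ZZ^3$ by translations. The vertices of sort $(a,0)$ are the elements of $U/L_a\times\ZZ^3$, and those of sort $(a,1)$ form a copy of $U/L$.

The cells of color $\gamma=(a,b)$ are the triples $(u,x,x')\in U\times\ZZ^3\times\ZZ^3$ such that $x'-x\in\{0,\pm\mathbf e_1\}$ if $\gamma$ has direction $1$, and $x'-x=\mathbf e_i$ if $\gamma$ has direction $i\ne1$. The clique of such a cell consists of $(uL_a,x)$, $(uL_b,x')$, and the two copies of
\[
ug_d^{-1}L,\qquad\text{where }d=d_n(x_1)-\bar a.
\]
Two vertices of sorts $(a,i)$ and $(b,i)$ are adjacent if they lie in the clique of a common cell. A vertex $(uL_a,x)$ is adjacent to a vertex $u'L$ of equal or adjacent kind if $u'^{-1}u\in L^*L_a$.

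This is a pattern. The groups $U,L_a,L$ and the elements $g_d$ do not depend on $n$, and representatives for all orbits can be listed from $n$. Hence a finite presentation of $G(\cP_n)$ is computable from $n$. Moreover, assigning the cell $(1,p,p')$ to each edge $p\to p'$ gives a proper $n$-grid in $\cP_n$, since $d=0$ for all these cells.

\begin{proposition}\label{prop:sound}
If $\cP_m$ has a proper $n$-grid, then $n\mathrel Rm$.
\end{proposition}

\begin{proof}
Write the cell of an edge $e\colon p\to p'$ as $(u_e,x(p),x(p'))$. For $p=(t,y)\in\ZZ\times\ZZ^2$, the first coordinate of $x(p)$ is a $1$-Lipschitz function $X(t)$ of $t$ alone, and the others depend only on $y$. All the cells involve the same coset of $L$, and after a translation we may assume that it is $L$. Thus
\begin{equation}\label{eq:top}
u_e\in L^*\qquad\text{and}\qquad\chi(u_e)=d_m(X(t))-\overline{\sigma_n(p)}.
\end{equation}
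If $e,e'$ share a point of kind $a$, then $u_e^{-1}u_{e'}\in L_a\cap L^*$. The permutation of this element preserves tracks and links and fixes $(1,\out)$ and $(0,\inn)$, so it is trivial. Hence $u_e=u_0w_e$ for a fixed $u_0\in L^*$ and suitable $w_e\in K^{(\ZZ)}\cap L^*$. By properness, the family $w_e^{-1}w_{e'}$ for adjacent $e,e'$ is bounded. So all the $w_e$ are supported on one finite set of tracks.

For each $i$, the map $e\mapsto w_e(i)o_{\sigma_n(e)}$ is a homomorphism $\ZZ^3\to T^+$. By Lemma~\ref{lem:closure}(ii), it is a translate of a homomorphism $v_i\colon\ZZ^3\to T$, which we take blank for large $|i|$. By Lemma~\ref{lem:closure}(iii), the definition of $L^*$ and~\eqref{eq:top}, the functions
\begin{equation}\label{eq:links}
\out(v_{i+1}(p))-\inn(v_i(p))\quad(i\ne0),\qquad\out(v_1(p))-d_m(X(t))
\end{equation}
are constant.

If $v_i$ is not blank, let $\beta^i$ and $X_i$ be given by Lemma~\ref{lem:track}, and set $X_i'=\beta^i_1\circ X_i$. If it is blank, set $X_i(t)=X_i'(t)=t$. A $1$-Lipschitz function $\ZZ\to\ZZ$ is determined up to a constant by its increments modulo $3$. So the differences $X'_{i+1}-X_i$ for $i\neq0$, and $X_1'-X$, are constant.

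Suppose that $i\ne0$ and $v_i$ is blank. Then so is $v_{i+1}$. Indeed, $X'_{i+1}$ is injective, so $X_{i+1}$ is injective and hence bijective, and a fold $\beta^{i+1}$ would have injective abscissa. Therefore the nonblank $v_i$ are exactly $v_1,\dots,v_l$ for some $l\ge0$.

After translations, the folds $\beta^l,\dots,\beta^1$ are thus composed, in this order, as in Proposition~\ref{prop:composition}. Properness of the grid along the line $y=(0,0)$ says that their ordinates, together with $X$, form a coarse embedding. So all their types are good. The ranges of all the $X_i$ and of $X$ are infinite intervals. By~\eqref{eq:links} and~\eqref{eq:ruler}, these types have the form $(n_l,n_{l-1}),\dots,(n_1,n_0)$ with $n_l=n$ and $n_0=m$; if $l=0$, the same argument gives $n=m$. Since $R$ is a quasi-order, $n\mathrel Rm$.
\end{proof}

\begin{proposition}\label{prop:push}
If $n\mathrel Rm$, then $G(\cP_n)\coarse G(\cP_m)$.
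\end{proposition}

\begin{proof}
We insert a new track and use it to fold the first coordinate of $\ZZ^3$. Let $\iota\colon U\to U$ be induced by the injection of $\Omega$ which moves track $i$ to track $i+1$ for $i\ge1$ and fixes the other tracks. For $k\in K$, let $[k]\in K^{(\ZZ)}$ be equal to $k$ on track $1$ and trivial elsewhere. Then $(u,k)\mapsto\iota(u)[k]$ is an embedding $U\times K\to U$, and by inspection
\begin{align}
\iota(u)[k]\in L_a&\iff u\in L_a\text{ and }k\in H_a,\label{eq:La}\\
\iota(u)[k]\in L^*&\iff u\in L^*\text{ and }\chi(u)=\delta_\inn(k).\label{eq:Lstar}
\end{align}
In the latter case $\chi(\iota(u)[k])=\delta_\out(k)$. In particular, $\iota^{-1}(L)=L$ and $[z]\in L$.

Let $\beta$ be a fold of type $(n,m)$ as in Lemma~\ref{lem:goodfold}. Define $\xi$ by~\eqref{eq:xi} with the rulers $d_n,d_m$, and take tilings $\tau_t$ as in Lemma~\ref{lem:tiles}(ii). For $x=(t,y)\in\ZZ\times\ZZ^2$ set
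\[
\hat x=(\beta_1(t),y)\qquad\text{and}\qquad v_a(x)=(a,\tau_t(y),\beta_2(t))\in T.
\]
Choose $k_a(x)\in K$ with $k_a(x)o_a=v_a(x)$. If $(u,x,x')$ is a cell of color $(a,b)$, then $v_a(x)\to v_b(x')$ is an edge $e$ of $T$. Define
\begin{gather*}
\psi(uL_a,x)=(\iota(u)[k_a(x)]L_a,\hat x),\qquad\psi(uL)=\iota(u)L,\\
\psi(u,x,x')=(\iota(u)[k_e],\hat x,\hat x').
\end{gather*}
As $\beta$ is injective, $x$ is determined by $\hat x$ and the height of $v_a(x)$. Together with~\eqref{eq:La} and~\eqref{eq:Lstar}, this shows that $\psi$ is well defined and injective. We check that it preserves and reflects adjacency.

\emph{Cells.} Let $d=d_n(x_1)-\bar a$ and $d'=d_m(\hat x_1)-\bar a$. Then $\delta_\inn(k_e)=d$ and $\delta_\out(k_e)=d'$, so $\iota(g_d)[k_e]g_{d'}^{-1}\in L$ by~\eqref{eq:Lstar}. Hence $\psi(ug_d^{-1}L)=\iota(u)[k_e]g_{d'}^{-1}L$. It follows that $\psi$ maps the clique of each cell onto the clique of its image. This settles the adjacencies involving a cell, and shows that adjacency between sorts $(a,i)$ and $(b,i)$ is preserved. For $i=1$ it is also reflected, since it amounts to equality of cosets.

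\emph{Sorts $(a,0)$ and $(b,0)$.} Suppose that the images of $(uL_a,x)$ and $(u'L_b,x')$ lie in a cell of color $(a,b)$. Since $L_aL_b=H_a^{(\ZZ)}H_b^{(\ZZ)}\Pi$, we get $u^{-1}u'\in L_aL_b$ and $k_a(x)^{-1}k_b(x')\in H_aH_b$. So $v_a(x)\to v_b(x')$ is an edge of $T^+$, hence of $T$. In directions $2$ and $3$ this gives $\beta(x_1')=\beta(x_1)$. In direction $1$, the edge determines the change of $\beta_2$ and, modulo $3$, the change of $\beta_1$; the latter is at most $1$ in absolute value. So $\beta(x_1')=\beta(x_1)$, or $\beta(x_1')=\beta(x_1+1)$, or $\beta(x_1)=\beta(x_1'+1)$. By injectivity of $\beta$, in all cases the two original vertices lie in a common cell.

\emph{Sorts $(a,0)$ and $(b,1)$.} We must show that $u\in L^*L_a$ if and only if $\iota(u)[k]\in L^*L_a$, for any $k\in K$. Let $u=gh$ with $g\in L^*$ and $h\in L_a$. By Lemma~\ref{lem:closure}(iv) there is $k'\in H_a$ with $\delta_\inn(kk')=\chi(g)$, and then $\iota(u)[k]=\iota(g)[kk']\cdot\iota(h)[k'^{-1}]\in L^*L_a$. Conversely, let $\iota(u)[k]=gh$ with $g\in L^*$ and $h\in L_a$. The permutations of $\iota(u)$ and $g$ fix $(1,\out)$, so that of $h$ fixes track $1$. Thus $h=\iota(h')[k']$ with $h'\in L_a$, and $uh'^{-1}\in L^*$ by~\eqref{eq:Lstar}.

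Finally, define $\varphi\colon Q_n\to Q_m$ by $\varphi(u,x)=(\iota(u)[z^{\beta_2(x_1)}],\check x)$, where $\check x$ is a point of $3(m+3)\ZZ\times\ZZ^2$ nearest to $\hat x$. This is a coarse embedding because $\beta$ is. To verify~\eqref{eq:compatible}, let $q=(u,x)$ and $v=(u'L_a,x')$. By~\eqref{eq:La}, a family $\varphi(q)^{-1}\psi(v)$ is bounded if and only if the three families
\[
u^{-1}u'L_a,\qquad\beta_2(x_1')-\beta_2(x_1),\qquad\hat x'-\hat x
\]
are bounded. Since $\beta$ is a coarse embedding, this holds if and only if $u^{-1}u'L_a$ and $x'-x$ are bounded, that is, $q^{-1}v$ is bounded. The argument for cells is the same. For $v=u'L$ we simply have $\varphi(q)^{-1}\psi(v)=\psi(q^{-1}v)$. So Lemma~\ref{lem:forward} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Being a coarse embedding is an arithmetical property of a map, so $\coarse$ is $\Sigma^1_1$. If $n\mathrel Rm$, then $G(\cP_n)\coarse G(\cP_m)$ by Proposition~\ref{prop:push}. Conversely, assume $G(\cP_n)\coarse G(\cP_m)$. Since $\cP_n$ has a proper $n$-grid, so does $\cP_m$ by Proposition~\ref{prop:grid}, and $n\mathrel Rm$ by Proposition~\ref{prop:sound}. Thus $n\mapsto G(\cP_n)$ is a computable reduction of $R$ to $\coarse$.
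\end{proof}

Isomorphism of computable graphs is a complete $\Sigma^1_1$ equivalence relation by~\cite{FFHKMM12}, so we obtain the following.

\begin{corollary}
Coarse bi-embeddability between finitely presented groups is a complete $\Sigma^1_1$ equivalence relation. It is computably bi-reducible with isomorphism of computable graphs.
\end{corollary}

We conclude with a consequence for the geometry of individual groups.

\begin{corollary}\label{cor:compression}
There are finitely presented groups $G\coarse H$ such that no coarse embedding of $G$ into $H$ satisfies~\eqref{eq:coarse} with a hyperarithmetical function $\rho_-\colon\NN\to\NN$.
\end{corollary}

\begin{proof}
By K\"onig's lemma, the existence of a Lipschitz map $G\to H$ with a given lower bound $\rho_-$ is arithmetical in $\rho_-$, uniformly in the two presentations. The class $\Pi^1_1$ is closed under existential quantification over hyperarithmetical functions. So if the statement failed, $\coarse$ would be $\Pi^1_1$, contradicting Theorem~\ref{thm:coarse}.
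\end{proof}

\begin{thebibliography}{FFHKMM12}

\bibitem[AM15]{AM15}
Y.~Antol\'in and A.~Minasyan. Tits alternatives for graph products. \emph{J. Reine Angew. Math.}, 704:55--83, 2015.

\bibitem[AS13]{AS13}
N.~Aubrun and M.~Sablik. Simulation of effective subshifts by two-dimensional subshifts of finite type. \emph{Acta Appl. Math.}, 126:35--63, 2013.

\bibitem[BGT24]{BGT24}
O.~Bensaid, A.~Genevois, and R.~Tessera. Coarse separation and large-scale geometry of wreath products. Preprint, arXiv:2401.18025, 2024.

\bibitem[BO08]{BO08}
N.~P. Brown and N.~Ozawa. \emph{$C^*$-algebras and finite-dimensional approximations}. American Mathematical Society, 2008.

\bibitem[Bro87]{Bro87}
K.~S. Brown. Finiteness properties of groups. \emph{J. Pure Appl. Algebra}, 44:45--75, 1987.

\bibitem[BS19]{BS19}
S.~Barbieri and M.~Sablik. A generalization of the simulation theorem for semidirect products. \emph{Ergodic Theory Dynam. Systems}, 39:3185--3206, 2019.

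\bibitem[Chi14]{Chi14}
M.~Chiodo. On torsion in finitely presented groups. \emph{Groups Complex. Cryptol.}, 6:1--8, 2014.

\bibitem[CMR18]{CMR18}
F.~Calderoni and L.~Motto Ros. Universality of group embeddability. \emph{Proc. Amer. Math. Soc.}, 146:1765--1780, 2018.

\bibitem[Cor06]{Cor06}
Y.~de Cornulier. Finitely presented wreath products and double coset decompositions. \emph{Geom. Dedicata}, 122:89--108, 2006.

\bibitem[DRS12]{DRS12}
B.~Durand, A.~Romashchenko, and A.~Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.}, 78:731--764, 2012.

\bibitem[FFHKMM12]{FFHKMM12}
E.~Fokina, S.-D. Friedman, V.~Harizanov, J.~Knight, C.~McCoy, and A.~Montalb\'an. Isomorphism relations on computable structures. \emph{J. Symbolic Logic}, 77:122--132, 2012.

\bibitem[Hig61]{Hig61}
G.~Higman. Subgroups of finitely presented groups. \emph{Proc. Roy. Soc. London Ser. A}, 262:455--475, 1961.

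\bibitem[Hoc09]{Hoc09}
M.~Hochman. On the dynamics and recursive properties of multidimensional symbolic systems. \emph{Invent. Math.}, 176:131--167, 2009.

\bibitem[IMNN14]{IMNN14}
E.~Ianovski, R.~Miller, K.~M. Ng, and A.~Nies. Complexity of equivalence relations and preorders from computability theory. \emph{J. Symb. Log.}, 79:859--881, 2014.

\bibitem[KK05]{KK05}
M.~Kapovich and B.~Kleiner. Coarse Alexander duality and duality groups. \emph{J. Differential Geom.}, 69:279--352, 2005.

\bibitem[Lem97]{Lem97}
S.~Lempp. The computational complexity of torsion-freeness of finitely presented groups. \emph{Bull. Austral. Math. Soc.}, 56:273--277, 1997.

\bibitem[LR05]{LR05}
A.~Louveau and C.~Rosendal. Complete analytic equivalence relations. \emph{Trans. Amer. Math. Soc.}, 357:4839--4866, 2005.

\bibitem[LS01]{LS01}
R.~C. Lyndon and P.~E. Schupp. \emph{Combinatorial group theory}. Springer, 2001.

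\bibitem[Mil71]{Mil71}
C.~F. Miller III. \emph{On group-theoretic decision problems and their classification}. Princeton University Press, 1971.

\bibitem[NY12]{NY12}
P.~W. Nowak and G.~Yu. \emph{Large scale geometry}. European Mathematical Society, 2012.

\bibitem[Sap14]{Sap14}
M.~Sapir. A Higman embedding preserving asphericity. \emph{J. Amer. Math. Soc.}, 27:1--42, 2014.

\bibitem[Ser80]{Ser80}
J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem[Wil14]{Wil14}
J.~Williams. Universal countable Borel quasi-orders. \emph{J. Symb. Log.}, 79:928--954, 2014.

\end{thebibliography}
\end{document}
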